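\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Averages of Zagier $L$-series]{A short proof of the spectral decomposition formula for averages of Zagier $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
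Balkanova expressed smooth averages of Zagier $L$-series through moments of symmetric square $L$-functions of levels $4$, $16$ and $64$. We give a short proof of her formula, in which one orthogonality relation replaces the cusp-by-cusp computation of the continuous spectrum.
\end{abstract}

\keywords{Zagier $L$-series; symmetric square; Eisenstein series; Kuznetsov trace formula}
\subjclass[2020]{Primary: 11F72; 11F30; 11F66}

\maketitle

\section{Introduction}

This paper gives a short proof of Balkanova's spectral expansion \cite{B} of the sum
\begin{equation}\label{eq:average}
\sum_{l=1}^{\infty}\omega(l)\mathscr{L}_{n^2-4l^2}(s).
\end{equation}
Here $n$ is a positive integer, $\omega$ is smooth and compactly supported in $(0,\infty)$, and for $\Re s>1$
\begin{equation*}
\mathscr{L}_{m}(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q=1}^{\infty}\frac{b_q(m)}{q^{s}},\qquad
b_q(m)=\#\{x\Mod{2q}:x^2\equiv m\Mod{4q}\}.
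\end{equation*}
Zagier \cite[Proposition 3]{Z} showed that $\mathscr{L}_m(s)$ extends holomorphically to all $s\neq1$.

The corresponding sum over $n$ arises in the prime geodesic theorem, see \cite{SY}, \cite{BF1}. The sum over $l$ was introduced in \cite{B} with a view to the second moment of symmetric square $L$-functions, for which an explicit formula was then obtained in \cite{BF2}. The only proof of the expansion known to us is the original one. It transforms \eqref{eq:average} into sums of Kloosterman sums for $\Gamma_0(4)$, $\Gamma_0(16)$ and $\Gamma_0(64)$, applies the Kuznetsov formula, and continues the result in $s$. Its longest part concerns the continuous spectrum. The three groups have twenty singular cusps in all. Each of the twenty Eisenstein series is expanded at $\infty$ and at $0$ by the method of \cite{KY}, and the products of the coefficients are summed over $l$ case by case.

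We keep Balkanova's outline, including her reduction to Kloosterman sums through Gauss sums and her deformation of the contour, but we do not need that computation. For $Q=2,4,8$ the group $\Gamma_0(Q^2)$ is conjugate to a \emph{normal} subgroup of $\SL_2(\Z)$, whose cusps are the lines in $(\Z/Q\Z)^2$. At levels $16$ and $64$ the sum over cusps thus becomes an orthogonality relation, and it collapses to a single Gauss sum (Lemma \ref{lem:orth}). It follows that the Eisenstein term factors as $A_z(l)A_z(n)$ for one multiplicative function $A_z$, so the sum over $l$ is a single Euler product. The normality is a classical property of the divisors of $24$, see \cite[Section 3]{CN}, and labelling Eisenstein series by vectors modulo the level goes back to Hecke \cite{H}. A different way of organizing the continuous spectrum, by pairs of characters, is developed in \cite{Y}. Our proof also avoids the Lerch zeta function and hypergeometric functions, and it uses no result from \cite{B}.

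We now introduce the notation for the theorems. Let $\chi=\chi_4$ be the non-principal character modulo $4$, and put
\begin{equation*}
\sigma_s(\chi;m)=\sum_{d\mid m}\chi(d)d^s,\qquad \widehat{\omega}(1)=\int_0^\infty\omega(y)\,dy,
\end{equation*}
\begin{equation}\label{eq:psi}
\psi(x)=\frac{2}{\sqrt{\pi}}\Bigl(\frac{x}{n}\Bigr)^s\int_{0}^{\infty}\omega(y)\cos\Bigl(\frac{2xy}{n}\Bigr)dy.
\end{equation}
The Bessel transforms of $\psi$ are
\begin{align*}
\psi_H(k)&=4i^k\int_0^\infty J_{k-1}(x)\psi(x)\frac{dx}{x},\\
\psi_D(t)&=\frac{2\pi it}{\sinh(\pi t)}\int_0^\infty\bigl(J_{2it}(x)+J_{-2it}(x)\bigr)\psi(x)\frac{dx}{x}.
\end{align*}
With the bases and Fourier coefficients of Section \ref{sec:forms}, the moment of level $N$ twisted at the cusp $\fa$ is
\begin{multline*}
\mathfrak{M}_{\fa}(m,N,s)=\sum_{\substack{k>1\\ k\text{ odd}}}\psi_H(k)\Gamma(k)\sum_{f\in H_k(N,\chi)}\rho_{f_\fa}(m)\overline{L}(s,\sym^2f_\infty)\\
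+\sum_{f\in H(N,\chi)}\frac{\psi_D(t_f)}{\cosh(\pi t_f)}\rho_{f_\fa}(m)\overline{L}(s,\sym^2f_\infty).
\end{multline*}
The continuous spectrum produces the two terms
\begin{multline*}
\mathfrak{C}(n,s)=\frac{L(\chi,s)}{4\pi^{s-1/2}}\frac{1}{2\pi i}\int_{-\infty}^{\infty}\frac{\psi_D(t)\sinh(\pi t)}{t\cosh(\pi t)}
\frac{\zeta(s+2it)\zeta(s-2it)}{L(\chi,1+2it)L(\chi,1-2it)}\\
\times\bigl(n^{2it}\sigma_{-2it}(\chi;n^2)+n^{-2it}\sigma_{2it}(\chi;n^2)\bigr)dt
\end{multline*}
and
\begin{equation*}
M^C(n,s)=\frac{\Gamma(s-1/2)}{2^{s-1}\pi^{s-1/2}}\Bigl(\sigma_{s-1}(\chi;n^2)+\frac{\sigma_{1-s}(\chi;n^2)}{n^{2-2s}}\Bigr)\frac{\zeta(2s-1)}{L(\chi,2-s)}I(n,s),
\end{equation*}
where
\begin{multline*}
I(n,s)=\sin\frac{\pi s}{2}\int_0^{n/2}\omega(y)\Bigl(\frac{n^2}{4}-y^2\Bigr)^{1/2-s}dy\\
+\cos\frac{\pi s}{2}\int_{n/2}^\infty\omega(y)\Bigl(y^2-\frac{n^2}{4}\Bigr)^{1/2-s}dy.
\end{multline*}

\begin{thm}[Balkanova]\label{thm:even}
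Let $n$ be even and $0<\Re s<1$. Then
\begin{multline*}
\sum_{l=1}^{\infty}\omega(l)\mathscr{L}_{n^2-4l^2}(s)=M^D_{\mathrm{even}}(n,s)+M^C(n,s)+\mathfrak{C}(n,s)\\
-\frac{2^{1-s}\pi^{1/2-s}i}{1-2^{-2s}}\mathfrak{M}_\infty(n^2/4,4,s)+\frac{2\pi^{1/2-s}}{1-2^{-2s}}\mathfrak{M}_0(n^2/4,4,s),
\end{multline*}
with
\begin{equation*}
M^D_{\mathrm{even}}(n,s)=\frac{\widehat{\omega}(1)\zeta(2s)}{L(\chi,1+s)}\bigl(n^{-2s}\sigma_s(\chi;n^2)+\sigma_{-s}(\chi;n^2)\bigr).
\end{equation*}
\end{thm}

\begin{thm}[Balkanova]\label{thm:odd}
Let $n$ be odd and $0<\Re s<1$. Then
\begin{multline*}
\sum_{l=1}^{\infty}\omega(l)\mathscr{L}_{n^2-4l^2}(s)=M^D_{\mathrm{odd}}(n,s)+\frac12M^C(n,s)+\frac12\mathfrak{C}(n,s)\\
+\frac{8\pi^{1/2-s}}{1-2^{-2s}}\mathfrak{M}_0(n^2,64,s)+\frac{4\pi^{1/2-s}}{1+2^{-s}}\mathfrak{M}_0(n^2,16,s),
\end{multline*}
with
\begin{equation*}
M^D_{\mathrm{odd}}(n,s)=\frac{\widehat{\omega}(1)\zeta(2s)}{L(\chi,1+s)}\sigma_{-s}(\chi;n^2).
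\end{equation*}
\end{thm}

\begin{remark}\label{rem:conv}
In each formula the sum of the first two terms has a removable singularity at $s=1/2$, as the proof will show. The bar acts on Dirichlet coefficients, that is, $\overline{L}(s,\cdot)=\overline{L(\bar s,\cdot)}$. In \cite{B} this function is written $\overline{L(s,\cdot)}$. The two agree for real $s$, and for other $s$ it is the former that the derivation in \cite{B} produces.
\end{remark}

Section \ref{sec:prelim} fixes notation and states the standard results that we quote. Section \ref{sec:diag} passes from \eqref{eq:average} to Kloosterman sums, and Section \ref{sec:special} contains two lemmas on Bessel transforms. The main step, the evaluation of the continuous spectrum, is in Section \ref{sec:cont}. The cusp forms are treated in Section \ref{sec:cusp}, and both theorems are deduced together in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

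We write $e(x)=e^{2\pi ix}$, and $\one_P$ for the indicator of a condition $P$. A star restricts a sum to invertible residues. We set $\chi(x)=0$ for $x\notin\Z$.

\subsection{Divisor functions}
The multiplicative function
\begin{equation*}
u_z(m)=m^{z/2}\sigma_{-z}(\chi;m)=\sum_{ab=m}\chi(a)(b/a)^{z/2}
\end{equation*}
satisfies
\begin{equation}\label{eq:u}
u_z(4m)=2^zu_z(m),\qquad u_z(l^2)=u_{-z}(l^2)\quad\text{for odd }l.
\end{equation}
The second identity holds because $ab=l^2$ with $l$ odd forces $a\equiv b\Mod 8$. Let $\epsilon_l=1$ for even $l$ and $\epsilon_l=1/2$ for odd $l$, and define
\begin{equation*}
A_z(l)=u_z(l^2)+\one_{2\mid l}\,u_{-z}(l^2)=\epsilon_l\bigl(u_z(l^2)+u_{-z}(l^2)\bigr).
\end{equation*}
Then $A_z=A_{-z}$, and the diagonal term in either theorem is
\begin{equation*}
M^D(n,s)=\widehat{\omega}(1)\zeta(2s)\frac{n^{-s}A_s(n)}{L(\chi,1+s)}.
\end{equation*}

\begin{lem}\label{lem:euler}
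If $\Re z=0$ and $\Re s>1$, then
\begin{equation*}
\zeta(2s)\sum_{l=1}^\infty\frac{A_z(l)}{l^s}=L(\chi,s)\zeta(s+z)\zeta(s-z).
\end{equation*}
\end{lem}
\begin{proof}
By \eqref{eq:u} the function $A_z$ is multiplicative. For a prime $p$ let $h_j=p^{jz}+p^{(j-2)z}+\dots+p^{-jz}$, with $h_j=0$ for $j<0$, so that $\sum_j h_jp^{-js}$ is the Euler factor of $\zeta(s+z)\zeta(s-z)$. We have $A_z(p^j)=h_j+\chi(p)h_{j-1}$ for odd $p$, and $A_z(2^j)=h_j-h_{j-2}$. In both cases the Euler factor is multiplied by $(1-p^{-2s})/(1-\chi(p)p^{-s})$.
\end{proof}

\subsection{Kloosterman sums}
Put
\begin{equation*}
S_\chi(m,m';q)=\sideset{}{^*}\sum_{d\Mod q}\chi(d)e\Bigl(\frac{m\bar d+m'd}{q}\Bigr)\qquad(4\mid q),
\end{equation*}
and let $S(m,m';q)$, for any $q\ge1$, be the same sum without the character. Splitting $d$ into classes modulo $4$ gives
\begin{equation}\label{eq:gauss}
\sum_{d\Mod{4c}}\chi(d)e\Bigl(\frac{md}{4c}\Bigr)=2ic\,\chi(m/c)\qquad(m\in\Z,\ c\ge1).
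\end{equation}

\begin{lem}\label{lem:raman}
For $m\geq1$ and $\Re z>1$,
\begin{align*}
m^{z/2}L(\chi,1+z)\sum_{c=1}^\infty\frac{\chi(c)S(0,m;c)}{(2c)^{1+z}}&=\frac{u_z(m)}{2^{1+z}},\\
m^{z/2}L(\chi,1+z)\sum_{c=1}^\infty\frac{S_\chi(0,m;4c)}{(4c)^{1+z}}&=\frac{i\,u_{-z}(4m)}{2^{1+z}}.
\end{align*}
\end{lem}
\begin{proof}
Both series run over coprime pairs $(c,d)$. Replacing $(c,d)$ by $(\lambda c,\lambda d)$ multiplies a term by $\chi(\lambda)\lambda^{-1-z}$, so the factor $L(\chi,1+z)$ removes the coprimality condition. The sums over $d$ then equal $c\one_{c\mid m}$ and $2ic\chi(m/c)$ respectively, and it remains to sum over $c\mid m$.
\end{proof}

\subsection{Cusp forms}\label{sec:forms}
From now on $N=Q^2$ with $Q\in\{2,4,8\}$, and $\Gamma=\Gamma_0(N)$. The value of $\chi$ on a matrix is its value on the lower right entry. The letter $\fa$ denotes one of the cusps $\infty$, $0$, with the scaling matrices
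\begin{equation*}
\sigma_\infty=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\sigma_0=\begin{pmatrix}0&-1/Q\\Q&0\end{pmatrix}.
\end{equation*}
Let $H_k(N,\chi)$ be an orthonormal basis of the holomorphic cusp forms of weight $k$ for $(\Gamma,\chi)$. Let $H(N,\chi)$ be an orthonormal basis of Maass cusp forms of weight one, with eigenvalues $1/4+t_f^2$. In weight one every $t_f$ is real. For $\tau=x+iy$ and $j=j(\sigma_\fa,\tau)$, where $j(\mat abcd,\tau)=c\tau+d$, the coefficients are normalized by
\begin{align*}
j^{-k}f(\sigma_\fa\tau)&=\sum_{m\geq1}\frac{\rho_{f_\fa}(m)}{\sqrt m}(4\pi m)^{k/2}e(m\tau),\\
(j/|j|)^{-1}f(\sigma_\fa\tau)&=\sum_{m\neq0}\frac{\rho_{f_\fa}(m)}{\sqrt{|m|}}W_{\frac{m}{2|m|},it_f}(4\pi|m|y)e(mx)
\end{align*}
in the two cases. For large $\Re s$ we set
\begin{equation*}
L(s,\sym^2f_\infty)=(1-2^{-2s})\zeta(2s)\sum_{l=1}^\infty\frac{\rho_{f_\infty}(l^2)}{l^s}.
\end{equation*}
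The symbol $\sum_f$ means summation over $H(N,\chi)$ and over all $H_k(N,\chi)$ with odd $k>1$. According to the type of $f$, we write
\begin{equation*}
(T_f,w_f,\psi_f)=\bigl(k,\Gamma(k),\psi_H(k)\bigr)\quad\text{or}\quad\Bigl(1+|t_f|,\frac1{\cosh(\pi t_f)},\psi_D(t_f)\Bigr).
\end{equation*}

Three standard facts will be used, only to show that the moments converge and are holomorphic in $\Omega=\{s:\Re s>0,\ s\neq1\}$.

\begin{itemize}
\item[(a)] For fixed $m\geq1$ we have $\sum_{T_f\leq T}w_f|\rho_{f_\fa}(m)|^2\ll T^2$. This is a special case of \cite[Proposition 4.7]{D}.
\item[(b)] The bases can be chosen so that each $f$ is a linear combination of the forms $g(d\tau)$, $d\mid 16$, for one newform $g$ whose level is a multiple of $4$ dividing $N$. The normalized Hecke eigenvalues $\lambda_g(m)$ are multiplicative, and they satisfy $\lambda_g(2^j)=\lambda_g(2)^j$, $|\lambda_g(2)|\leq1$ and $\lambda_g(m)\ll m$ uniformly in $g$. See \cite[Section 4.6]{M} and \cite[Section 6]{DFI}.
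\item[(c)] The function $L^{(2)}(s,\sym^2g)=(1-2^{-2s})\zeta(2s)\sum_{l\text{ odd}}\lambda_g(l^2)l^{-s}$ is holomorphic in $\Omega$, and on each compact subset it is $O(T_g^{B})$ for some $B$ independent of $g$. This is the theorem of Shimura \cite{S} and Gelbart--Jacquet \cite{GJ} together with the convexity bound \cite[Sections 5.2 and 5.12]{IK}.
\end{itemize}

\subsection{Eisenstein series and the Kuznetsov formula}
A cusp $\fc$ with scaling matrix $\sigma_\fc$ is singular if $\chi$ is trivial on the stabilizer in $\Gamma$ of the row $(0,1)\sigma_\fc^{-1}$. For such a cusp, $m\geq1$ and $\Re z>1$, put
\begin{equation}\label{eq:phi}
\varphi_{\fa,\fc}(m,z)=m^{z/2}L(\chi,1+z)\sum_{(c,d)}\chi(\gamma)\frac{e(md/c)}{c^{1+z}},
\end{equation}
summed over the distinct rows $(c,d)=(0,1)\sigma_\fc^{-1}\gamma\sigma_\fa$ with $\gamma\in\Gamma$ and $0\leq d<c$. These series, continued in $z$, give the Fourier expansion of the weight one Eisenstein series (see for instance \cite[Section 4.1]{St}). In the normalization used for Maass forms, the $m$-th coefficient of $E_\fc(\tau,1/2+it)$ at $\fa$ is
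\begin{equation}\label{eq:eiscoef}
\rho_{\fa,\fc}(m,t)=\frac{-i\pi^{1/2+it}}{\Gamma(1+it)}\,\frac{\varphi_{\fa,\fc}(m,2it)}{L(\chi,1+2it)}.
\end{equation}

Since $\mat ab{Nc}q\sigma_0=\mat{Qb}{-a/Q}{Qq}{-Qc}$, the sums of Kloosterman sums attached to the pairs of cusps $(\infty,\infty)$ and $(\infty,0)$ are
\begin{align*}
\mathcal{S}^N_\infty(m,m')&=\sum_{N\mid q}\frac{S_\chi(m,m';q)}{q}\psi\Bigl(\frac{4\pi\sqrt{mm'}}{q}\Bigr),\\
\mathcal{S}^N_0(m,m')&=\sum_{q\text{ odd}}\frac{\chi(q)S(\overline{N}m,m';q)}{Qq}\psi\Bigl(\frac{4\pi\sqrt{mm'}}{Qq}\Bigr).
\end{align*}
The Kuznetsov formula \cite[Lemma 4.5]{D} states that, for $m,m'\geq1$,
\begin{equation*}
\mathcal{S}^N_\fa(m,m')=\mathcal{D}^N_\fa(m,m')+\sum_{\fc\text{ sing.}}\frac1{4\pi}\int_{-\infty}^\infty\frac{\psi_D(t)}{\cosh(\pi t)}\overline{\rho_{\infty,\fc}(m,t)}\rho_{\fa,\fc}(m',t)\,dt,
\end{equation*}
where $\fc$ runs over inequivalent singular cusps and
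\begin{equation*}
\mathcal{D}^N_\fa(m,m')=\sum_fw_f\psi_f\overline{\rho_{f_\infty}(m)}\rho_{f_\fa}(m').
\end{equation*}
It holds for smooth $\psi$ on $(0,\infty)$ with $\psi(0)=\psi'(0)=0$ and $\psi^{(j)}(x)\ll(1+x)^{-2-\eta}$ for $0\le j\leq3$ and some $\eta>0$. The function \eqref{eq:psi} is $x^s$ times a Schwartz function, so it is admissible when $\Re s>4$. Define
\begin{equation}\label{eq:Psi}
\Psi(z)=\frac1{\cos(\pi z/2)}\int_0^\infty\bigl(J_z(x)+J_{-z}(x)\bigr)\psi(x)\frac{dx}x,
\end{equation}
so that $\psi_D(t)=2\pi it\coth(\pi t)\Psi(2it)$. By \eqref{eq:eiscoef} and $|\Gamma(1+it)|^2=\pi t/\sinh(\pi t)$, the formula becomes
\begin{equation}\label{eq:kuz}
\mathcal{S}^N_\fa(m,m')=\mathcal{D}^N_\fa(m,m')+\frac14\int_{-\infty}^\infty\frac{\Psi(2it)\,\mathcal{E}^N_\fa(m,m')}{|L(\chi,1+2it)|^2}\,dt,
\end{equation}
where
\begin{equation*}
\mathcal{E}^N_\fa(m,m')=2i\sum_{\fc\text{ sing.}}\overline{\varphi_{\infty,\fc}(m,z)}\,\varphi_{\fa,\fc}(m',z),\qquad z=2it.
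\end{equation*}

\section{The diagonal and non-diagonal terms}\label{sec:diag}

Poisson summation in \eqref{eq:average} will lead to the sum
\begin{equation*}
K(l;q)=\sideset{}{^*}\sum_{a\Mod q}\ \sum_{x,y\Mod q}e\Bigl(\frac{a(x^2+nx+y^2)+ly}{q}\Bigr),
\end{equation*}
which is even in $l$. The two lemmas of this section correspond to \cite[Section 3]{B}.

\begin{lem}\label{lem:K}
We have
\begin{equation*}
K(l;q)=\begin{cases}
q\chi(q)S(\overline{16}l^2,n^2;q)&\text{if $q$ is odd},\\
-2iqS_\chi(l^2/4,n^2/4;q)&\text{if $4\mid q$ and $n,l$ are even},\\
4r\chi(r)S(\overline{64}l^2,n^2;r)&\text{if $q=2r$ and $r,n,l$ are odd},
\end{cases}
\end{equation*}
and $K(l;q)=0$ otherwise.
\end{lem}
\begin{proof}
For even $q$, the shifts $x\mapsto x+q/2$ and $y\mapsto y+q/2$ multiply the sum by $(-1)^{n+q/2}$ and $(-1)^{l+q/2}$. This proves the vanishing. In the first two cases $n$ and $l$ can be halved modulo $q$, and completing the squares gives
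\begin{equation*}
K(l;q)=\sideset{}{^*}\sum_{a\Mod q}e\Bigl(-\frac{a(n/2)^2+\bar a(l/2)^2}{q}\Bigr)\Bigl(\sum_{x\Mod q}e\Bigl(\frac{ax^2}q\Bigr)\Bigr)^2.
\end{equation*}
By Gauss's evaluation, the last factor is $q\chi(q)$ for odd $q$ and $2iq\chi(a)$ for $4\mid q$. This settles both cases. In the third case the numerator in the definition of $K$ is always even, so $K(l;2r)=4K(\bar2l;r)$, and the first case applies.
\end{proof}

For $X=\mathcal{S}$, $\mathcal{D}$ or $\mathcal{E}$ and $l\geq1$, define
\begin{equation}\label{eq:comb}
X[l]=\begin{cases}
2X_0^4(l^2,n^2/4)-2iX_\infty^4(l^2/4,n^2/4)&\text{($n$ even)},\\
4X_0^{16}(l^2,n^2)+8X_0^{64}(l^2,n^2)-4X_0^{16}(l^2/4,n^2)&\text{($n$ odd)},
\end{cases}
\end{equation}
where the terms containing $l^2/4$ are omitted if $l$ is odd.

\begin{lem}\label{lem:poisson}
For $\Re s>4$,
\begin{equation*}
\sum_{l=1}^{\infty}\omega(l)\mathscr{L}_{n^2-4l^2}(s)=M^D(n,s)+\pi^{1/2-s}\zeta(2s)\sum_{l=1}^\infty\frac{\mathcal{S}[l]}{l^s}.
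\end{equation*}
\end{lem}
\begin{proof}
Writing a square root of $n^2-4l^2$ as $n+2x$, we see that $b_q(n^2-4l^2)$ counts the roots of $x^2+nx+l^2$ modulo $q$. Detect the congruence with additive characters and reduce the fractions to lowest terms. This cancels $1/\zeta(s)$ and leaves
\begin{equation*}
\mathscr{L}_{n^2-4l^2}(s)=\zeta(2s)\sum_{q=1}^\infty\frac1{q^{1+s}}\sideset{}{^*}\sum_{a\Mod q}\ \sum_{x\Mod q}e\Bigl(\frac{a(x^2+nx+l^2)}q\Bigr).
\end{equation*}
By Poisson summation in $l$ modulo $q$, the sum \eqref{eq:average} equals
\begin{equation*}
\zeta(2s)\sum_{q=1}^\infty\sum_{l\in\Z}\frac{K(l;q)}{q^{2+s}}\int_0^\infty\omega(y)e\Bigl(-\frac{ly}q\Bigr)dy.
\end{equation*}
This converges absolutely, since $|K(l;q)|\leq2q^2$ and the integral is $O((1+|l|/q)^{-2})$. The term $l=0$ is $M^D(n,s)$, because Lemmas \ref{lem:K} and \ref{lem:raman} give
\begin{equation*}
\sum_{q=1}^\infty\frac{K(0;q)}{q^{2+s}}=\frac{u_s(n^2)+\one_{2\mid n}\,u_{-s}(n^2)}{n^sL(\chi,1+s)}.
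\end{equation*}
For $l\geq1$ the terms $\pm l$ add up to $\pi^{1/2-s}\zeta(2s)l^{-s}$ times
\begin{equation}\label{eq:Ksum}
\sum_{q=1}^\infty\frac{K(l;q)}{q^2}\psi\Bigl(\frac{\pi nl}q\Bigr).
\end{equation}
By Lemma \ref{lem:K}, the odd $q$ contribute $4\mathcal{S}^{16}_0(l^2,n^2)$, which for even $n$ is the same as $2\mathcal{S}^4_0(l^2,n^2/4)$. The even $q$ contribute $-2i\mathcal{S}^4_\infty(l^2/4,n^2/4)$ if $n,l$ are even, $8\mathcal{S}^{64}_0(l^2,n^2)$ if $n,l$ are odd, and nothing otherwise. Finally, $8\mathcal{S}^{64}_0(l^2,n^2)=4\mathcal{S}^{16}_0(l^2/4,n^2)$ for even $l$. Hence \eqref{eq:Ksum} equals $\mathcal{S}[l]$.
\end{proof}

\section{Bessel transforms}\label{sec:special}

The transforms $\psi_f$ are holomorphic for $\Re s>0$. The function $\Psi(z)$ is even in $z$, and it is holomorphic in $(z,s)$ for $|\Re z|<\min(1,\Re s)$.

\begin{lem}\label{lem:decay}
For every $B>0$ and real $t$ we have $\psi_f\ll T_f^{-B}$ and $\Psi(2it)\ll(1+|t|)^{-B}$, locally uniformly in $\Re s>0$.
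\end{lem}
\begin{proof}
We use the standard integration by parts against Bessel's operator $P=(x\,d/dx)^2+x^2$. It is symmetric for the measure $dx/x$ and satisfies $PJ_\nu=\nu^2J_\nu$. Each $P^j\psi$ is $x^s$ times a Schwartz function. Hence, for $\nu=k-1$ and $\nu=\pm2it$,
\begin{equation*}
\nu^{2j}\int_0^\infty J_\nu(x)\psi(x)\frac{dx}x=\int_0^\infty J_\nu(x)P^j\psi(x)\frac{dx}x\ll_j\sup_{x>0}|J_\nu(x)|.
\end{equation*}
Now $|J_{k-1}(x)|\leq1$, and Poisson's integral \cite[10.9.4]{NIST} gives $|J_{2it}(x)|\leq\sqrt\pi/|\Gamma(1/2+2it)|\ll\cosh(\pi t)$.
\end{proof}

\begin{lem}\label{lem:value}
For $1/2<\Re s<3/2$,
\begin{equation*}
\Psi(1-s)=\frac2\pi\Bigl(\frac n2\Bigr)^{s-1}\Gamma(s-1/2)I(n,s).
\end{equation*}
\end{lem}
\begin{proof}
Both sides are holomorphic, so we may assume $1<\Re s<3/2$. Put $C=2^s/(\sqrt\pi\,\Gamma(3/2-s))$. The integrals of Poisson and Mehler--Sonine \cite[10.9.4, 10.9.12]{NIST} read
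\begin{align*}
x^{s-1}J_{1-s}(x)&=C\int_0^1(1-v^2)^{1/2-s}\cos(xv)\,dv,\\
x^{s-1}Y_{s-1}(x)&=-C\int_1^\infty(v^2-1)^{1/2-s}\cos(xv)\,dv.
\end{align*}
Since $J_{1-s}=-\cos(\pi s)J_{s-1}+\sin(\pi s)Y_{s-1}$, they imply
\begin{equation*}
x^{s-1}\frac{J_{1-s}(x)+J_{s-1}(x)}{\sin(\pi s/2)}=-\frac{2C}{\cos(\pi s)}\int_0^\infty\kappa(v)\cos(xv)\,dv.
\end{equation*}
Here $\kappa(v)$ is $|1-v^2|^{1/2-s}$ multiplied by $\sin(\pi s/2)$ for $v<1$ and by $\cos(\pi s/2)$ for $v>1$. The constant in front equals $2^{s+1}\pi^{-3/2}\Gamma(s-1/2)$. Insert this in \eqref{eq:Psi}. As $\kappa$ is integrable, the integrals may be interchanged, and Fourier inversion in \eqref{eq:psi} gives
\begin{equation*}
\int_0^\infty x^{-s}\psi(x)\cos(xv)\,dx=\frac{\sqrt\pi}2n^{1-s}\omega(nv/2).
\end{equation*}
It remains to note that $\int_0^\infty\kappa(v)\omega(nv/2)\,dv=(n/2)^{2s-2}I(n,s)$.
\end{proof}

\section{Contribution of the Eisenstein series}\label{sec:cont}

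This section proves the following factorization.

\begin{prop}\label{prop:eis}
For all $n,l\geq1$ and $z=2it$ with $t$ real, $\mathcal{E}[l]=A_z(l)A_z(n)$.
\end{prop}

\subsection{Cusps as lines}
Let $\Delta=\mat Q001$. The group $G=\Delta\Gamma\Delta^{-1}$ consists of the matrices in $\SL_2(\Z)$ that are diagonal modulo $Q$, and the conjugation does not change $\chi$. Every unit modulo $Q$ is its own inverse, so these matrices are scalar modulo $Q$. Therefore $G$ is normal in $\SL_2(\Z)$.

The orbit $vG$ of a primitive row $v\in\Z^2$ consists of all primitive rows that are congruent modulo $Q$ to an odd multiple of $v$. Indeed, by normality it suffices to take $v=(0,1)$. A primitive row $(c,d)$ with $Q\mid c$ is the bottom row of a matrix in $\SL_2(\Z)$, and adding a suitable multiple of it to the top row puts that matrix in $G$.

For a function $\Phi$ on primitive rows, write $\Phi^*(c,d)=\Phi(-d,c)$ and
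\begin{equation*}
\varphi(\Phi;m)=m^{z/2}L(\chi,1+z)\sum_{c=1}^\infty\frac1{(Qc)^{1+z}}\sum_{\substack{0\leq d<Qc\\(c,d)=1}}\Phi(c,d)e\Bigl(\frac{md}{Qc}\Bigr).
\end{equation*}

\begin{lem}\label{lem:lines}
The classes of cusps of $\Gamma$ correspond bijectively to the orbits $vG$. The cusp $\fc$ attached to $vG$ is singular exactly when the rule $\Phi_v(v\gamma)=\chi(\gamma)$, $\gamma\in G$, is well defined. If it is, and $\Phi_v$ is taken to be zero on the other orbits, then for a suitable $\sigma_\fc$
\begin{equation*}
\varphi_{\infty,\fc}(m,z)=\varphi(\Phi_v;m),\qquad\varphi_{0,\fc}(m,z)=\varphi(\Phi_v^*;m).
\end{equation*}
\end{lem}
\begin{proof}
Let $g\in\SL_2(\Z)$ have bottom row $v=(v_1,v_2)$. The matrix $\sigma_\fc=\Delta^{-1}g^{-1}\Delta$ normalizes $\Gamma$, so it is a scaling matrix for $\fc=\sigma_\fc\infty=-v_2/(Qv_1)$. The map $\pm v\mapsto\fc$ is a bijection onto $\Q\cup\{\infty\}$ that carries $G$-orbits to $\Gamma$-orbits. For $\gamma\in\Gamma$ put $(c,d)=v\Delta\gamma\Delta^{-1}\in vG$. Then
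\begin{equation*}
(0,1)\sigma_\fc^{-1}\gamma\sigma_\infty=(Qc,d),\qquad(0,1)\sigma_\fc^{-1}\gamma\sigma_0=(Qd,-c),
\end{equation*}
and the remaining claims follow from the definition of a singular cusp and \eqref{eq:phi}.
\end{proof}

\subsection{Even case}
Here $Q=2$, and the orbits are those of $(1,0)$, $(0,1)$ and $(1,1)$. The last row is fixed by $\mat{-1}{-2}{2}{3}\in G$, on which $\chi=-1$, so its cusp is not singular. The other two orbits give
\begin{equation*}
\Phi_1(c,d)=\chi(c)\one_{2\mid d},\qquad\Phi_2(c,d)=\one_{2\mid c}\,\chi(d),
\end{equation*}
with $\Phi_1^*=-\Phi_2$ and $\Phi_2^*=\Phi_1$. Lemma \ref{lem:raman} says that
\begin{equation*}
\varphi(\Phi_1;m)=2^{-1-z}u_z(m),\qquad\varphi(\Phi_2;m)=2^{-1-z}i\,u_{-z}(4m).
\end{equation*}
For imaginary $z$ we have $\overline{u_z}=u_{-z}$. Using \eqref{eq:u} we obtain
\begin{align*}
2\mathcal{E}^4_0(l^2,n^2/4)&=u_z(l^2)u_z(n^2)+u_{-z}(l^2)u_{-z}(n^2),\\
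-2i\mathcal{E}^4_\infty(l^2/4,n^2/4)&=u_{-z}(l^2)u_z(n^2)+u_z(l^2)u_{-z}(n^2)\qquad(l\text{ even}).
\end{align*}
For even $l$ the two lines add up to $A_z(l)A_z(n)$. For odd $l$ the first line already has this value, because $u_{\pm z}(l^2)=A_z(l)$. This proves Proposition \ref{prop:eis} for even $n$.

\subsection{Odd case}
Levels $16$ and $64$ are covered by one formula.

\begin{lem}\label{lem:orth}
Let $Q\in\{4,8\}$, and let $m'$ be odd. Then
\begin{equation*}
Q\,\mathcal{E}_0^{Q^2}(m,m')=\sum_{ab=m}\ \sum_{cd=m'}\chi\Bigl(\frac{ad+bc}{Q/4}\Bigr)\Bigl(\frac{ad}{bc}\Bigr)^{z/2}.
\end{equation*}
\end{lem}
\begin{proof}
If $\gamma\in G$ is congruent to the scalar $\lambda$, then $v\gamma\equiv\lambda v\Mod Q$ and $\chi(\gamma)=\chi(\lambda)$. So every cusp is singular, and
\begin{equation*}
\Phi_v(w)=\sum_{\lambda\Mod Q}\chi(\lambda)\one_{w\equiv\lambda v\Mod Q}.
\end{equation*}
This formula extends $\Phi_v$ to a function on $(\Z/Q\Z)^2$ with $\Phi_v(\lambda w)=\chi(\lambda)\Phi_v(w)$ for all integers $\lambda$. Let $\Phi$ be $\Phi_v$ or $\Phi_v^*$. As in Lemma \ref{lem:raman}, the factor $L(\chi,1+z)$ removes the coprimality condition in $\varphi(\Phi;m)$. Splitting the inner sum into classes modulo $Q$ then gives
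\begin{equation}\label{eq:phiQ}
\varphi(\Phi;m)=\frac1{Q^{1+z}}\sum_{ab=m}\Bigl(\frac ba\Bigr)^{z/2}\sum_{x\Mod Q}\Phi(a,x)e\Bigl(\frac{bx}Q\Bigr).
\end{equation}
A row $w'$ with an odd entry is congruent modulo $Q$ to a primitive row, so $\Phi_v(w')\neq0$ for exactly one orbit. Summing over the orbits we get the orthogonality relation
\begin{equation}\label{eq:orth}
\sum_{vG}\Phi_v(w)\Phi_v(w')=\sum_{\lambda\Mod Q}\chi(\lambda)\one_{w\equiv\lambda w'\Mod Q}.
\end{equation}
By Lemma \ref{lem:lines} and \eqref{eq:phiQ},
\begin{equation*}
\mathcal{E}_0^{Q^2}(m,m')=\frac{2i}{Q^2}\sum_{\substack{ab=m\\cd=m'}}\Bigl(\frac{ad}{bc}\Bigr)^{z/2}\sum_{x,y\Mod Q}e\Bigl(\frac{dy-bx}Q\Bigr)\sum_{vG}\Phi_v(a,x)\Phi_v(-y,c).
\end{equation*}
Since $c$ is odd, \eqref{eq:orth} applies. For odd $\lambda$, the condition $(a,x)\equiv\lambda(-y,c)$ means $x\equiv\lambda c$ and $y\equiv-\lambda a$. By \eqref{eq:gauss} the two inner sums therefore equal
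\begin{equation*}
\sum_{\lambda\Mod Q}\chi(\lambda)e\Bigl(-\frac{\lambda(ad+bc)}Q\Bigr)=-\frac{iQ}2\chi\Bigl(\frac{ad+bc}{Q/4}\Bigr).\qedhere
\end{equation*}
\end{proof}

Take $m=l^2$ and $m'=n^2$ with $n$ odd. Then $c\equiv d\Mod8$, so $ad+bc\equiv c(a+b)\Mod 8$, and the double sum factors:
\begin{equation*}
Q\,\mathcal{E}^{Q^2}_0(l^2,n^2)=A_z(n)B_Q(l),\qquad B_Q(l)=\sum_{ab=l^2}\chi\Bigl(\frac{a+b}{Q/4}\Bigr)\Bigl(\frac ab\Bigr)^{z/2}.
\end{equation*}
If $l$ is odd, then $a+b\equiv2a\Mod8$, whence $B_4(l)=0$ and $B_8(l)=A_z(l)$. If $l$ is even, then $4\mid ab$, so $\chi(a+b)=\chi(a)+\chi(b)$ and $B_4(l)=A_z(l)$. In this case only even $a$ and $b$ contribute to $B_8(l)$, so $B_8(l)=B_4(l/2)$ and the last two terms of \eqref{eq:comb} cancel. In both cases $\mathcal{E}[l]=A_z(l)A_z(n)$, which completes the proof of Proposition \ref{prop:eis}. \qed

\section{Contribution of the cusp forms}\label{sec:cusp}

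Let $\mathfrak{M}(n,s)$ denote the sum of the last two terms in Theorem \ref{thm:even} or \ref{thm:odd}, according to the parity of $n$.

\begin{lem}\label{lem:cusp}
The series $\mathfrak{M}_\fa(m,N,s)$ converge absolutely and locally uniformly in $\Omega$. For $\Re s>4$,
\begin{equation*}
\pi^{1/2-s}\zeta(2s)\sum_{l=1}^\infty\frac{\mathcal{D}[l]}{l^s}=\mathfrak{M}(n,s).
\end{equation*}
\end{lem}
\begin{proof}
The contribution of a given weight or eigenvalue does not depend on the orthonormal basis, and neither does its Cauchy--Schwarz majorant. So we may use the bases from (b). Then $\rho=\rho_{f_\infty}$ has the form $\rho(m)=\sum_{d\mid(16,m)}c_d\lambda_g(m/d)$, and hence
\begin{equation*}
L(s,\sym^2f_\infty)=\Bigl(\rho(1)+\frac{\rho(4)}{2^s}+\frac{\rho(16)}{4^s(1-\lambda_g(4)2^{-s})}\Bigr)L^{(2)}(s,\sym^2g).
\end{equation*}
Put $r_f=|\rho(1)|+|\rho(4)|+|\rho(16)|$. By (b) and (c), this function is holomorphic in $\Omega$ and is $O(r_fT_f^B)$ on compact subsets, and moreover $\rho(l^2)\ll r_fl^2$. By (a), Lemma \ref{lem:decay} and the Cauchy--Schwarz inequality,
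\begin{equation*}
\sum_fw_f|\psi_f\rho_{f_\fa}(m)|\,r_fT_f^B
\end{equation*}
converges for every $B$, locally uniformly in $\Re s>0$. This proves the first assertion. For $\Re s>4$ it also allows us to interchange the sums over $l$ and $f$, which gives
\begin{equation*}
\zeta(2s)\sum_{l=1}^\infty\frac{\mathcal{D}^N_\fa(l^2,m)}{l^s}=\frac{\mathfrak{M}_\fa(m,N,s)}{1-2^{-2s}}.
\end{equation*}
A term of \eqref{eq:comb} containing $l^2/4$ yields the same expression multiplied by $2^{-s}$. Collecting the terms, we obtain $\mathfrak{M}(n,s)$.
\end{proof}

\section{Proof of Theorems \ref{thm:even} and \ref{thm:odd}}\label{sec:proof}

By Lemma \ref{lem:cusp}, the function
\begin{equation*}
R(s)=\sum_{l=1}^\infty\omega(l)\mathscr{L}_{n^2-4l^2}(s)-M^D(n,s)-\mathfrak{M}(n,s)
\end{equation*}
is holomorphic in $\Omega\setminus\{1/2\}$. Both theorems say that $R=\epsilon_n(\mathfrak{C}+M^C)$ in the strip $0<\Re s<1$. By definition,
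\begin{equation*}
\epsilon_n\mathfrak{C}(n,s)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}F(z,s)\,dz,
\end{equation*}
where
\begin{equation*}
F(z,s)=\frac{\pi^{3/2-s}}4\Psi(z)A_z(n)\frac{L(\chi,s)\zeta(s+z)\zeta(s-z)}{L(\chi,1+z)L(\chi,1-z)}.
\end{equation*}
On the line of integration $L(\chi,1\pm z)$ does not vanish, and the last fraction grows at most polynomially. By Lemma \ref{lem:decay}, $\mathfrak{C}(n,s)$ is therefore holomorphic in each of the regions $\Re s>1$ and $0<\Re s<1$.

Let $\Re s>4$ and insert \eqref{eq:kuz} in Lemma \ref{lem:poisson}. The cusp forms contribute $\mathfrak{M}(n,s)$ by Lemma \ref{lem:cusp}. By Proposition \ref{prop:eis} and Lemma \ref{lem:euler}, what remains is
\begin{equation*}
R(s)=\frac{\pi^{1/2-s}}4\int_{-\infty}^\infty\frac{\Psi(2it)A_{2it}(n)}{|L(\chi,1+2it)|^2}\,\zeta(2s)\sum_{l=1}^\infty\frac{A_{2it}(l)}{l^s}\,dt=\epsilon_n\mathfrak{C}(n,s),
\end{equation*}
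the sum and the integral being absolutely convergent. The identity $R=\epsilon_n\mathfrak{C}$ extends to $\Re s>1$.

It is enough to cross the line $\Re s=1$ near one point, say $1+i$. Choose $0<\delta<1/4$ so that $L(\chi,1+z)\neq0$ in the discs $|z\pm i|\leq\delta$. Let $\mathcal{C}$ be the imaginary axis, indented along the boundaries of these discs so as to pass to the right of $-i$ and to the left of $i$. For $|s-1-i|<\delta$, the only singularities of $F$ in the two discs are $z=1-s$ and $z=s-1$, and they are interior points. Hence
\begin{equation*}
\frac1{2\pi i}\int_{\mathcal{C}}F(z,s)\,dz
\end{equation*}
is holomorphic for $|s-1-i|<\delta$. When $\Re s>1$ there is no pole between $\mathcal{C}$ and the imaginary axis, so this function is $R(s)$. When $\Re s<1$ both poles lie between them. Since $F$ is even in $z$, we then get
\begin{align*}
R(s)-\epsilon_n\mathfrak{C}(n,s)&=\Res_{z=1-s}F-\Res_{z=s-1}F=2\Res_{z=1-s}F\\
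&=\frac{\pi^{3/2-s}}2\Psi(1-s)A_{1-s}(n)\frac{\zeta(2s-1)}{L(\chi,2-s)}.
\end{align*}
This equals $\epsilon_nM^C(n,s)$, by Lemma \ref{lem:value} and the identity
\begin{equation*}
n^{s-1}A_{1-s}(n)=\epsilon_n\bigl(\sigma_{s-1}(\chi;n^2)+n^{2s-2}\sigma_{1-s}(\chi;n^2)\bigr).
\end{equation*}
By analytic continuation, both formulas hold for $0<\Re s<1$, $s\neq1/2$. All their terms other than $M^D$ and $\epsilon_nM^C$ are holomorphic at $s=1/2$. So $M^D+\epsilon_nM^C$ has a removable singularity there, as claimed in Remark \ref{rem:conv}, and the formulas hold in the whole strip. \qed

\end{document}
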